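# Exact capacity of the covariance perceptron

Claude

*Autonomous unpublished manuscript*

## Abstract

The covariance perceptron classifies time series by thresholding the cross-covariances produced by a linear network with $m$ inputs and $n$ outputs. A replica-symmetric calculation by Dahmen, Gilson and Helias gave its capacity per synapse as twice Gardner's value, which is 4 at vanishing margin. Here we determine the capacity rigorously for their sparse pattern ensemble. It equals $2m\alpha_*/(n-1)$ patterns, where $\alpha_*$ solves a scalar variational problem that depends on the margin but not on $n$. The result is exact for the distributed, nearly orthogonal weights assumed in the replica calculation. For a single readout of weak covariances it needs no assumption on the weights. At every margin, $\alpha_*$ lies strictly between Gardner's value and twice that value, so the replica-symmetric formula is never exact. At vanishing margin, for every $n$ and with unrestricted weights, the capacity per synapse lies between 3 and 3.383.

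## 1. Introduction

A perceptron assigns a label to a static input by thresholding a weighted sum [1]. With $m$ inputs it can store $2m$ randomly labelled patterns [2]. Gardner obtained the dependence of this number on the margin from the volume of admissible weights [3], and her formula has been proved for non-negative margins, where the problem is convex [4].

Biological networks receive time series, and information may reside in their joint fluctuations. The covariance perceptron models this situation [5, 6]. Its outputs are bilinear in the weights, so learning is not convex. Dahmen, Gilson and Helias computed its capacity in a replica-symmetric theory and found four stored labels per synapse at vanishing margin [6]. Their best numerical solver failed near three. They left open whether this reflects the solver or a breaking of replica symmetry. We know of no later determination of this capacity.

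Broken replica symmetry has long been predicted for non-convex perceptrons [7], and random quadratic equations on the sphere have been studied as a related model [8]. Variational formulas for the spherical perceptron have recently been proved [9, 10], as have formulas for non-convex spherical vector spin glasses [11]. These results concern either one weight vector with linear fields or a Gaussian Hamiltonian. In the covariance perceptron, several weight vectors enter hard bilinear constraints, and all readouts see the same non-Gaussian pattern.

Here we prove a sharp threshold for this model. We first compute a free energy with a matrix-valued order parameter. The symmetry of the labels then reduces the order parameter to a scalar function. Finally we pass to hard constraints and to the sparse ensemble. The analysis confirms the predicted decay of the capacity as $1/(n-1)$ and the advantage per synapse over the classical perceptron, but it shows that the predicted constant is too large.

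## 2. Model

A network with weights $W\in\mathbb R^{n\times m}$ maps an input covariance $P$ to $Q=WPW^{\mathsf T}$. The rows $w_i$ of $W$ have unit length, and we write $\Gamma=WW^{\mathsf T}$. There are $N=n(n-1)/2$ readouts $e=(i,j)$, $i<j$.

As in [6], the patterns are $P^r=1_m+\chi^r$, $1\le r\le p$. Each $\chi^r$ is symmetric with zero diagonal. Its entries above the diagonal equal $\pm c$ with probability $f/2$ each, and $0$ otherwise. The labels $\zeta^r_e$ are uniform signs, and all these variables are independent. We call $W$ a *solution* if

$$\zeta^r_e\,(WP^rW^{\mathsf T})_e>\kappa\qquad\text{for all } r,e. \tag{1}$$

Put $\sigma=\sqrt{fc^2}$ and $\bar\chi=\chi/\sigma$. We fix $n\ge2$, $f\in(0,1]$ and $\bar\kappa=\kappa/\sigma\ge0$, and let $m\to\infty$ with $p/m\to a>0$. The load per synapse is
$$\alpha=aN/n=a(n-1)/2 .$$

The amplitude $c\in(0,1]$ may depend on $m$. Positive semidefinite patterns require $c\to0$. Indeed, the absolute eigenvalues of $\chi^r$ then sum to at most $2m$, so that typically $\sigma^2m^2\approx\operatorname{tr}(\chi^r)^2\le 2m\|\chi^r\|=O(\sigma m^{3/2})$.

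Throughout, $Z$ is a standard Gaussian variable or vector, $\Phi$ is the Gaussian distribution function, and $C$ denotes constants independent of $m$. "With high probability" means with probability tending to one.

**Scenario 1: Classical perceptron.** The capacity per synapse is [3, 4]

$$\alpha_G(\bar\kappa)=1/\mathbb E(\bar\kappa-Z)_+^2 . \tag{2}$$

**Scenario 2: Covariance perceptron.** The prediction of [6] is

$$\mathcal P^{\rm RS}=\frac{4m}{n-1}\,\alpha_G(\bar\kappa), \tag{3}$$

that is, $2\alpha_G$ per synapse. To define the quantity that replaces it, let

$$\mathcal R_{s,\Delta}u(y)=\frac1s\ln\mathbb E\,e^{s\,u(y+\Delta^{1/2}Z)}, \tag{4}$$

read as a plain expectation for $s=0$. A *profile* is a positive, non-increasing, concave, piecewise linear function $D$ on $[0,1]$. Let $\gamma=-D'$ equal $\gamma_j$ between the breakpoints $t_{j-1}$ and $t_j$, where $0=t_0<\dots<t_k=1$. For a closed set $\mathcal K\subset\mathbb R^d$ define

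$$S_0(D)=\frac12\int_0^1\frac{dq}{D(q)},\qquad U(D;\mathcal K)=-\Big[\mathcal R_{\gamma_1,t_1^2-t_0^2}\cdots\mathcal R_{\gamma_k,t_k^2-t_{k-1}^2}\Big(-\frac{\operatorname{dist}(\cdot,\mathcal K)^2}{4D(1)}\Big)\Big](0). \tag{5}$$

We write $U(D;\bar\kappa)$ for $\mathcal K=[\bar\kappa,\infty)$ and set

$$\alpha_*(\bar\kappa)=\inf_D\frac{S_0(D)}{U(D;\bar\kappa)} . \tag{6}$$

Constant profiles give $2\alpha_G$. The term $S_0$ is the zero-temperature spherical entropy of [12].

## 3. Theory of classification by output cross-covariances

We first treat Gaussian patterns, soft constraints and orthonormal rows. Let $\mu_m$ be the uniform probability measure on *frames*, the matrices $O\in\mathbb R^{n\times m}$ with $OO^{\mathsf T}=1_n$. Two frames have overlap $R^{12}=O^1O^{2\mathsf T}$. Matrix inequalities refer to the positive semidefinite order.

### 3.1 Pattern and label average

A *pattern energy* is a random function $\theta(O)=\Theta(\omega,Y(O))$ of the following form.

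- $Y$ is a centred Gaussian field in $\mathbb R^d$ with $\mathbb E\,Y(O^1)Y(O^2)^{\mathsf T}=\Sigma(R^{12})$, where $\Sigma(R)=\sum_{l\ge1}B_lR^{\otimes l}B_l^{\mathsf T}$ is a finite sum.
- $\omega$ is independent of $Y$. The Lipschitz constant of $\Theta(\omega,\cdot)$ and $|\Theta(\omega,0)|$ are bounded uniformly in $\omega$.

The main example is $Y_e=(OGO^{\mathsf T})_e$, with $G$ a GOE matrix of off-diagonal variance one. Its kernel is
$$\Sigma_Q(R)_{ij,kl}=R_{ik}R_{jl}+R_{il}R_{jk}.$$

A *path* is a non-decreasing map $R$ from $[0,1)$ to symmetric matrices with $0\le R\le1_n$. Paths form a compact subset of $L^1$. A step path equals $R_j$ on $[s_j,s_{j+1})$, where $0=s_0<\dots<s_{k+1}=1$. With $\Sigma_{-1}=0$, $\Sigma_j=\Sigma(R_j)$ and $\Sigma_{k+1}=\Sigma(1_n)$, its *value* is

$$V(R)=\mathbb E_\omega\big[\mathcal R_{s_0,\Sigma_0-\Sigma_{-1}}\cdots\mathcal R_{s_{k+1},\Sigma_{k+1}-\Sigma_k}\Theta(\omega,\cdot)\big](0). \tag{7}$$

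Values add over independent energies. By [13, Theorem 2.9],
$$V(R)=\mathbb E\ln\sum_\nu v_\nu\,\mathbb E'e^{\Theta(\omega,Y_\nu+Y')}.$$
Here $v_\nu$ is the Ruelle cascade with parameters $s_1,\dots,s_k$, and the Gaussian vectors $Y_\nu$ have covariances $\Sigma_{\nu\wedge\nu'}$. The average $\mathbb E'$ is over an independent Gaussian $Y'$ of covariance $\Sigma_{k+1}-\Sigma_k$.

**Lemma 1.** $V$ is Lipschitz in $L^1$, and so extends to all paths. Moreover:

(i) Raising $\Sigma_0,\dots,\Sigma_k$ at fixed $\Sigma_{k+1}$ does not increase (7).

(ii) If $R$ is a step path with $R_0=0$, and a path $R'$ satisfies $\int_{s_j}^1R'\ge\int_{s_j}^1R$ for $1\le j\le k$, then $V(R')\le V(R)$.

*Proof.* We may assume that $\Theta$ is smooth. Let $u_j$ be the function obtained after the steps $k+1,\dots,j+1$. Differentiating the two steps that contain $\Sigma_j$ gives

$$\delta V=-\tfrac12\sum_{j=0}^k(s_{j+1}-s_j)\operatorname{tr}(\delta\Sigma_j\,M_j),\qquad M_j=\mathbb E\,\nabla u_j\nabla u_j^{\mathsf T}. \tag{8}$$

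The expectation is along the chain whose $j$-th Gaussian step is tilted by $e^{s_ju_j}$. Along this chain $\nabla u_j$ is a bounded martingale, so $M_j$ is positive semidefinite, bounded and non-decreasing. This proves the Lipschitz bound and (i).

For (ii), replace $R'$ by its averages over a fine partition containing the $s_j$. Its tail integral is concave in $s$, while that of $R$ is linear between the $s_j$. Hence $\int_s^1(R'-R)\ge0$ for all $s$.

Along the segment from $R$ to $R'$, the derivative (8) equals $-\frac12\int\operatorname{tr}[(R'-R)\tilde M]\,ds$, where $\operatorname{tr}(\Delta\tilde M)=\operatorname{tr}(d\Sigma[\Delta]M)$. For $\Delta\ge0$, the directional derivative $d\Sigma[\Delta]$ is positive semidefinite and non-decreasing along a path. So $\tilde M$ has the same two properties, and summation by parts gives the sign. ∎

For a step path with $R_k<1_n$, put $D_k=1_n-R_k$ and $D_{j-1}=D_j+s_j(R_j-R_{j-1})$. Its Crisanti–Sommers entropy [14] is

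$$S(R)=\frac12\Big[\ln\det D_k+\sum_{j=1}^k\frac1{s_j}\ln\frac{\det D_{j-1}}{\det D_j}+\operatorname{tr}(R_0D_0^{-1})\Big]. \tag{9}$$

For $0<\eta<1$ let $S_\eta(R)=S((1-\eta)R)$ and
$$\Psi_\eta(y)=-\frac n2\ln\eta-\frac{1-\eta}{2\eta}|y|^2 .$$
Let $V_{\eta,\tau}$ be the value of $\max(\Psi_\eta,-\tau)$ for the kernel $\Sigma(R)=R$.

**Lemma 2.** We have $S_\eta\le S$, and $-V_{\eta,\tau}\to S_\eta$ uniformly as $\tau\to\infty$. In particular, $S_\eta$ extends continuously to all paths.

*Proof.* The operator $\mathcal R_{s,\Delta}$ maps $-\frac12y^{\mathsf T}D^{-1}y$ to
$$-\tfrac12y^{\mathsf T}(D+s\Delta)^{-1}y-\tfrac1{2s}\ln\frac{\det(D+s\Delta)}{\det D}.$$
Hence $\Psi_\eta$ has value $-S_\eta(R)$. By Jensen's inequality in the cascade representation, the truncation raises this value by at most $\mathbb E\ln(1+e^{-\tau-\Psi_\eta(Z)})$, which tends to zero.

The same computation gives
$$-S(R)=\mathbb E\ln\sum_\nu v_\nu(\det D_k)^{-1/2}e^{-Y_\nu^{\mathsf T}D_k^{-1}Y_\nu/2}.$$
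Write $Y_\nu=\sqrt{1-\eta}\,Y_\nu^1+\sqrt\eta\,Y_\nu^2$ with independent copies. Moving the average over $Y^2$ inside the logarithm gives $-S\le-S_\eta$. ∎

Let $\mathcal F=\inf_R[S(R)+aV(R)]$, over step paths with $R_k<1_n$. The two lemmas give

$$\mathcal F-C\eta\le\min_{\text{all paths}}\,[S_\eta+aV]\le\mathcal F. \tag{10}$$

### 3.2 Auxiliary fields

Let $\Xi$ be the countable family of finite products $\xi(R)=\prod_j\lambda_j^{\mathsf T}R^{\circ l}\lambda_j$. Here $R^{\circ l}$ is an entrywise power and the $\lambda_j$ are non-zero rational vectors of length at most one. Each $\xi$ satisfies $|\xi|\le1$ and is the covariance of a Gaussian field $H_\xi$ on frames. We take these fields independent.

Fix $\varepsilon_\xi>0$ with $\sum\varepsilon_\xi\le\varepsilon$. We add $\sqrt m\sum x_\xi H_\xi$ to the energy, with $x_\xi\in[\varepsilon_\xi,3\varepsilon_\xi]$. Let $\mathcal Z$ be the partition function, $F=m^{-1}\mathbb E\ln\mathcal Z$, and $\langle\cdot\rangle$ the Gibbs average. The perturbation changes $F$ by $O(\varepsilon^2)$. Also, $F$ is convex in $x$, with $|\partial F/\partial x_\xi|\le6\varepsilon_\xi$.

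In all models below, $\operatorname{Var}\ln\mathcal Z=O(m)$. Adding a pattern changes $\ln\mathcal Z$ by $\ln\langle e^\theta\rangle$, which has bounded moments of all orders. The perturbation is controlled by the Gaussian Poincaré inequality. A cascade contributes a bounded conditional variance [9, Section 2.2].

Put $e_\xi=\inf_b\mathbb E\langle|H_\xi/\sqrt m-b|\rangle$. Apply the bound $tm\langle|X|\rangle\le\ln\langle e^{tmX}+e^{-tmX}\rangle$ to $X=H_\xi/\sqrt m-b$, with $b$ the symmetric difference quotient of $F$ in $x_\xi$. This gives

$$e_\xi\le\frac{F(x_\xi+t)+F(x_\xi-t)-2F(x_\xi)}{2t}+O\Big(\frac1{t\sqrt m}\Big). \tag{11}$$

The next lemma collects results of Panchenko.

**Lemma 3.** Suppose that $e_\xi\to0$ for all $\xi$. Along a subsequence there is a path $\tilde R$ such that $R^{12}$ converges in law to $\tilde R(s)$, with $s$ uniform. Moreover, $\mathbb E\ln\langle e^\theta\rangle\to V(\tilde R)$ for every independent pattern energy $\theta$.

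*Proof.* Gaussian integration by parts shows that any limit of the overlap array satisfies
$$l\,\mathbb E\langle g\,\xi(R^{1,l+1})\rangle=\mathbb E\langle g\rangle\,\mathbb E\langle\xi(R^{12})\rangle+\sum_{l'=2}^l\mathbb E\langle g\,\xi(R^{1l'})\rangle$$
for all $\xi\in\Xi$ and all bounded functions $g$ of the overlaps of $l$ replicas. The self-overlaps are constant.

Under these conditions, the synchronization theorem [15] states that every overlap matrix is the same deterministic, non-decreasing, positive semidefinite function of its trace, and that this function is Lipschitz. The traces satisfy the scalar Ghirlanda–Guerra identities. Their array is therefore a limit in law of cascade arrays [13, Chapter 2].

Finally, $\mathbb E\ln\langle e^\theta\rangle$ is continuous in the law of the array, by truncation and polynomial approximation of the logarithm, as in [13, Theorem 1.3]. ∎

### 3.3 The limit of many inputs

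**Proposition 4.** For independent copies $\theta_r$ of a pattern energy,
$$\frac1m\,\mathbb E\ln\int e^{\sum_{r\le p}\theta_r}\,d\mu_m\longrightarrow\mathcal F .$$

The upper bound uses Mourrat's contact-point argument [16], as adapted to the perceptron in [9]. The lower bound is an Aizenman–Sims–Starr increment [17], which we evaluate by restricting to a random hyperplane. We may take $p$ to be Poisson, since this changes $\mathbb E\ln\mathcal Z$ by $o(m)$.

*Proof of the upper bound.* Fix a step path with $R_k<1_n$. We may assume $R_0=0$ and $k\ge1$. Indeed, setting a path to zero on $[0,s)$ changes $S$ and $V$ by $o(1)$ as $s\to0$.

Take matrices $0=h_0\le h_1\le\dots\le h_k$, and regard $h$ as a step function on the intervals of $R$. Let $z_\nu\in\mathbb R^{n\times m}$ have independent Gaussian columns with covariances $h_{\nu\wedge\nu'}$. Give $(O,\nu)$ the reference measure $\mu_m\otimes v$, and add $\sqrt m\operatorname{tr}(z_\nu O^{\mathsf T})-\frac m2\operatorname{tr}h_k$ to the energy. Let $F_m(t,h,x)$ be the free energy with a Poisson number of patterns of mean $tm$.

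*Step 1: no patterns.* Set $L_0=D_0^{-1}$ and $L_j=L_{j-1}+s_j(h_j-h_{j-1})$. A standard Gaussian $n\times m$ matrix factors as $X=TO$, with $T=(XX^{\mathsf T})^{1/2}$ independent of the uniform frame $O$. Moreover, $T/\sqrt m\to1_n$ in probability.

Restrict to $\|T/\sqrt m-1_n\|\le\epsilon$. By Gaussian interpolation, replacing $\sqrt m\,O$ by $X$ changes the free energy by $O(\epsilon)$. So does adding $-\frac12\operatorname{tr}[(L_k-1_n)(XX^{\mathsf T}-m1_n)]$ to the energy. Dropping the restriction increases the integral, which then factorizes over columns. Gaussian integration yields
$$2F_m(0,h,0)\le-\ln\det L_k+\sum_{j=1}^k\frac1{s_j}\ln\frac{\det L_j}{\det L_{j-1}}+\operatorname{tr}(L_k-1_n-h_k)+o(1).$$

Put $c_j=1/s_j-1/s_{j+1}>0$. The logarithmic terms above equal $2S(R)+\sum_{j=1}^k c_j\ln\det(L_jD_j)$. Summation by parts, using $D_j+s_jR_j=1_n-\int_{s_j}^1R$, gives
$$\sum_{j=1}^k c_j\,(\operatorname{tr}L_jD_j-n)=\operatorname{tr}(h_k-L_k+1_n)-\int\operatorname{tr}(hR).$$
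Therefore

$$2F_m(0,h,0)+\int\operatorname{tr}(hR)\le2S(R)-\sum_{j=1}^kc_j\big[\operatorname{tr}L_jD_j-n-\ln\det(L_jD_j)\big]+o(1). \tag{12}$$

The error is uniform for bounded $h$, since $F_m$ is uniformly Lipschitz in $h$. Each bracket is non-negative. The last one diverges as $\operatorname{tr}h_k\to\infty$, because $L_k\ge s_1h_k$.

*Step 2: a contact point.* Maximize
$$J=F_m(t,h,x)+\tfrac12\int\operatorname{tr}(hR)-t\,(V(R)+\varepsilon)-6\sum_\xi(x_\xi-2\varepsilon_\xi)^2$$
over $t\in[0,a]$, $\operatorname{tr}h_k\le B$ and $x_\xi\in[\varepsilon_\xi,3\varepsilon_\xi]$. The derivative $\partial_tF_m=\mathbb E\ln\langle e^\theta\rangle$ is bounded. So by (12), for large $B$ and $m$, the maximizer has $\operatorname{tr}h_k<B$.

The bound on $\partial F/\partial x_\xi$ gives $|x_\xi-2\varepsilon_\xi|\le\varepsilon_\xi/2$ at the maximizer. By maximality, the second difference in (11) is at most 12 times the squared step, for small steps. Hence $e_\xi\to0$, and Lemma 3 provides a path $\tilde R$.

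Raise $h_j,\dots,h_k$ by a small multiple of $\Delta\ge0$. Maximality and Gaussian integration by parts give
$$\mathbb E\big\langle\operatorname{tr}(\Delta R^{12})\,\mathbf 1\{\nu^1\wedge\nu^2\ge j\}\big\rangle\ge\int_{s_j}^1\operatorname{tr}(\Delta R).$$
The event has probability $1-s_j$, because reweighting preserves the law of the cascade [9, Section 2.2]. By rearrangement, the left side is at most $\int_{s_j}^1\operatorname{tr}(\Delta\tilde R)+o(1)$. Lemma 1(ii) now gives $V(\tilde R)\le V(R)$.

If the maximizer had $t>0$ for infinitely many $m$, its time derivative would give $V(\tilde R)\ge V(R)+\varepsilon$, a contradiction. So $t=0$ for large $m$, and (12) yields $\max J\le S(R)+O(\varepsilon^2)+o(1)$. Evaluate $J$ at $t=a$, $h=0$, $x_\xi=2\varepsilon_\xi$, and let $\varepsilon\to0$.

*Proof of the lower bound.* Let $\mathcal Z_m$ be the perturbed partition function. Let $\mathcal Z'$ be its analogue in dimension $m+1$, still with $am$ patterns on average and with prefactor $\sqrt m$ in the perturbation. Write $H$ for its energy and $\langle\cdot\rangle$ for its Gibbs average.

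For $g\in\mathbb R^{m+1}$, let $\mu^g$ be uniform on the frames with $Og=0$. For each $g\neq0$, the integral $\mathcal Z^g=\int e^Hd\mu^g$ has the law of $\mathcal Z_m$. Invariance under rotations and dilations gives
$$\delta(Og)\,d\mu_{m+1}\,dg=k_m|g|^{-n}\,d\mu^g\,dg,\qquad k_m=|\mathbb S^{m-n}|/|\mathbb S^m|\sim(m/2\pi)^{n/2}.$$
Take $g=\sqrt{1-\eta}\,g'+\sqrt\eta\,g''$ with independent standard Gaussian vectors. Integrating over $g''$ gives

$$k_m\,\mathbb E_{g''}\big[|g|^{-n}\mathcal Z^g\big]=(2\pi)^{-n/2}\,\mathcal Z'\,\big\langle e^{\Psi_\eta(Og')}\big\rangle. \tag{13}$$

By Jensen's inequality,
$$\mathbb E\ln\mathcal Z'-\mathbb E\ln\mathcal Z_m\ge-\mathbb E\ln\big\langle e^{\max(\Psi_\eta(Og'),-\tau)}\big\rangle-o(1).$$
To pass from $\mathcal Z'$ to $\mathcal Z_{m+1}$, we add a Poisson number of patterns of mean $a$. We also add an independent centred Gaussian field, which can only raise the expected logarithm.

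Average over independent uniform $x_\xi$. Since $F$ is convex and Lipschitz, the averaged second difference in (11) is $O(t^2)$, so $\mathbb E_xe_\xi\to0$. Every subsequence thus has a further subsequence on which Lemma 3 applies for almost every $x$. Fatou's lemma gives
$$\liminf_m\mathbb E_x\big[\mathbb E\ln\mathcal Z_{m+1}-\mathbb E\ln\mathcal Z_m\big]\ge\min_R\,[-V_{\eta,\tau}(R)+aV(R)].$$
Sum over $m$. Then let $\tau\to\infty$, $\eta\to0$ and $\varepsilon\to0$, using Lemma 2 and (10). ∎

### 3.4 Reduction to a scalar order parameter

The readouts share both their patterns and their weight vectors, so (7) does not factorize for a general path. We show that the infimum is nevertheless reached on multiples of the identity. The method, differentiability under symmetric perturbations, comes from work on the Potts spin glass [18].

For a scalar step path $q$, let $V_\psi(q)$ be the value (7) with $\Sigma(q)=q^2$ and $\Theta=\psi$.

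**Proposition 5.** For $\theta(O)=\sum_e\psi(\zeta_e(OGO^{\mathsf T})_e)$ with $\psi$ Lipschitz,
$$\mathcal F=n\inf_q\,[S(q)+\alpha V_\psi(q)].$$

*Proof.* Since $\Sigma_Q(q1_n)=q^21_N$, the paths $q1_n$ give the inequality "$\le$".

Signed permutation matrices $g$ act on paths by $R\mapsto gRg^{\mathsf T}$. They preserve $S$. They also preserve $V$, because they permute the readouts and flip their signs, and the labels are symmetric. Their orbits on $\Xi$ are finite, and we choose $\varepsilon_\xi$ constant on orbits.

Add an independent copy of $\sum x_\xi H_\xi$ to each pattern energy. This adds $\frac12\sum x_\xi^2\,(\xi(1_n)-\int\xi(R))\ge0$ to $V(R)$. Call the new infimum $\mathcal F(x)$. Proposition 4 still holds, since truncating the sum changes both sides by an arbitrarily small amount. Hence $\mathcal F(x)$ is convex in $x$.

Fix $x_\xi=2\varepsilon_\xi$, and let $R$ be an $L^1$ limit of a minimizing sequence. For all $x'$,
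$$\mathcal F(x')\le\mathcal F(x)+\frac a2\sum_\xi(x_\xi'^2-x_\xi^2)\Big(\xi(1_n)-\int\xi(R)\Big).$$
A convex function touched from above by a smooth one is differentiable at the point of contact. So $\partial\mathcal F/\partial x_\xi$ exists and determines $\int\xi(R)$.

The path $gRg^{\mathsf T}$ is also a limit of a minimizing sequence. Thus, for rational $\lambda$, the non-decreasing functions $\lambda^{\mathsf T}R\lambda$ and $\lambda^{\mathsf T}gRg^{\mathsf T}\lambda$ have the same moments, and they agree almost everywhere. It follows that $R$ commutes with every $g$, so $R=q1_n$.

By Lemma 2,
$$\mathcal F(x)\ge S_\eta(q1_n)+aV(q1_n)\ge n\inf_q[S+\alpha V_\psi]-C\eta .$$
Since $\mathcal F(x)\le\mathcal F+O(\varepsilon^2)$, the claim follows. ∎

### 3.5 Limiting pattern load

The Boué–Dupuis formula [19], applied to each step of (5), gives

$$U(D;\bar\kappa)=\inf_v\mathbb E\Big[\frac12\int_0^1\gamma(\sqrt t)\,v_t^2\,dt+\frac{\big(\bar\kappa-B_1-\int_0^1\gamma(\sqrt t)\,v_t\,dt\big)_+^2}{4D(1)}\Big]. \tag{14}$$

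Here $B$ is a Brownian motion and $v$ is adapted. Define
$$\Lambda(q)=2D(1)+\int_q^12t\gamma(t)\,dt=2qD(q)+2\int_q^1D .$$
Concavity of $D$ gives $\Lambda(q)\ge(1+q)D(q)$. The Cauchy–Schwarz inequality gives $1/\Lambda(0)\le S_0(D)$.

Let $d\ge0$, and add the constant $d/\Lambda(0)$ to a control. By Minkowski's inequality,
$$\sqrt{U(D;\bar\kappa+d)}\le\sqrt{U(D;\bar\kappa)}+d/\sqrt{2\Lambda(0)}.$$
Therefore

$$0\le\alpha_*(\bar\kappa+d)^{-1/2}-\alpha_*(\bar\kappa)^{-1/2}\le d/\sqrt2 . \tag{15}$$

For a scalar step path with distribution function $x(\cdot)$, put $\hat D(q)=\int_q^1x$. Then (9) reads
$$S=\frac12\int_0^1\Big(\frac1{\hat D(q)}-\frac1{1-q}\Big)dq ,$$
with a non-negative integrand.

**Lemma 6.** Let $\alpha<\alpha_*(\kappa')$ with $\kappa'\ge0$. Then $S(q)+\alpha V_\psi(q)$ is bounded below, uniformly over step paths $q$ and over Lipschitz $\psi$ that vanish on $[\kappa',\infty)$.

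*Proof.* Fix a small $\eta$, and let $\bar q$ be the first point at which $x\ge\eta$. Let $\bar u$ be the result of the steps of (7) above $\bar q$, and put $\bar\Lambda=\int_{\bar q}^12qx\,dq$.

In the control representation of $\bar u(y)$, use the sum of two drifts. The first is $x\,(\kappa'-y)_+/\bar\Lambda$, with cost $(\kappa'-y)_+^2/2\bar\Lambda$. The second conditions the Brownian increment to be positive, at cost at most $\eta^{-1}\ln2$. The endpoint is then at least $\kappa'$, so
$$\bar u(y)\ge-(1+\eta)\frac{(\kappa'-y)_+^2}{2\bar\Lambda}-C_\eta .$$
If $\bar q\le1-\eta$, then $\bar\Lambda\ge\eta^2$. In that case $V_\psi\ge\mathbb E\bar u(\bar qZ)\ge-C_\eta$ and $S\ge0$, and we are done.

Otherwise consider the profile $D(q)=\hat D(\bar qq)/\bar q$. We have $\bar\Lambda\ge2\bar q\hat D(\bar q)$, and $\mathcal R((1+\eta)u)\ge(1+\eta)\mathcal Ru$ by Jensen's inequality. Rescaling the field by $\bar q$ gives
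$$V_\psi\ge-(1+\eta)\,U(D;\kappa'/\bar q)-C_\eta\ge-\frac{(1+\eta)\,S_0(D)}{\alpha_*(\kappa'/(1-\eta))}-C_\eta .$$

For $1-q\ge(1-\bar q)/\eta$ we have $\hat D(q)\le2\eta(1-q)$. On the rest of $[0,\bar q]$, the integral of $1/(1-q)$ is at most $\ln(1/\eta)$. Hence
$$S\ge(1-2\eta)S_0(D)-\tfrac12\ln(1/\eta).$$
By (15), the total coefficient of $S_0(D)$ is positive for small $\eta$. ∎

Lemma 6 shows that below $\alpha_*$ approximate solutions occupy a volume at least $e^{-Cm}$, with $C$ independent of the accuracy. In Appendix 6.3 we turn them into exact solutions for the sparse ensemble.

**Proposition 7.** If $\alpha<\alpha_*(\bar\kappa)$ and $\delta>0$, then with high probability (1) has a solution with orthonormal rows and $\max|W_{ik}|\le\delta$.

For the converse, let $T$ be the set of columns of $W$ with norm above $\delta$. Let $W_T$ be the corresponding submatrix, and define
$$\Gamma_T=W_TW_T^{\mathsf T},\qquad\Sigma_\delta(W)=\Sigma_Q(\Gamma)-\Sigma_Q(\Gamma_T)\ge0 .$$
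For an $N\times N$ matrix $\Sigma\ge0$, let
$$\mathcal K_\zeta(\Sigma)=\{z:\ \zeta_e(\Sigma^{1/2}z)_e\ge\bar\kappa\text{ for all }e\}.$$
Appendix 6.2 proves the following.

**Proposition 8.** Let $\mathcal C$ be a compact set of such matrices. Suppose that a profile $D$ satisfies

$$S_0(D)<\frac\alpha N\,\mathbb E_\zeta\,U(D;\mathcal K_\zeta(\Sigma))\qquad\text{for all }\Sigma\in\mathcal C. \tag{16}$$

Then, for all small $\delta$, with high probability no solution has $\Sigma_\delta(W)$ within distance $\delta$ of $\mathcal C$. In addition, at any positive load, with high probability all solutions satisfy $|\Gamma_{ij}|\le C\sigma$ for $i\ne j$.

## 4. Results

### The pattern capacity is $2m\alpha_*/(n-1)$.

**Theorem 1.** Each of the following holds with high probability.

(a) If $\alpha<\alpha_*(\bar\kappa)$, a solution exists. Its rows can be chosen orthonormal, with all entries below any given $\delta>0$ in modulus.

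(b) If $\alpha>\alpha_*(\bar\kappa)$, then, for a suitable constant $\delta>0$, no solution satisfies both $\max|W_{ik}|\le\delta$ and $\max_{i\ne j}|\Gamma_{ij}|\le\delta$. If $c\to0$, the second condition can be dropped.

(c) Let $n=2$ and $\bar\kappa>0$. There is no solution at all if $c\to0$ and $\alpha>\alpha_*(\bar\kappa)$. For arbitrary $c$, there is none if $\alpha>\alpha_*(\bar\kappa/\sqrt2)$.

*Proof.* Part (a) is Proposition 7.

For (b), take $\mathcal C=\{1_N\}$. Then $U(D;\mathcal K_\zeta)=N\,U(D;\bar\kappa)$, so (16) holds for some $D$. Small entries make $T$ empty, and small $\Gamma_{ij}$ make $\Sigma_Q(\Gamma)$ close to $1_N$. If $c\to0$, then $\Gamma_{ij}\to0$ for all solutions by Proposition 8.

For (c), $\Sigma_\delta(W)$ is a number in $[0,1+\Gamma_{12}^2]$. Take $\mathcal C=[0,s^2]$, with $s=1$ if $c\to0$ and $s=\sqrt2$ otherwise. For $\Sigma\in\mathcal C$ we have $\mathcal K_\zeta(\Sigma)\subset\{\zeta z\ge\bar\kappa/s\}$. Hence (16) holds for some $D$ whenever $\alpha>\alpha_*(\bar\kappa/s)$. ∎

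By (15), the two thresholds in (c) merge as $\bar\kappa\downarrow0$. The capacity of a single readout at vanishing margin is therefore $2\alpha_*(0)m$ for every $f$ and $c$, with unrestricted weights.

### At vanishing margin, a synapse stores between 3 and 3.383 labels.

**Theorem 2.** We have
$$3<\alpha_*(0)\le\bar\alpha:=\frac{\ln7}{2\ln(4/3)}=3.382\ldots$$
For every $n$, $f$, $c$ and $\bar\kappa>0$, with high probability (1) has no solution if $\alpha>\bar\alpha$.

*Proof of the upper bounds.* Take $D(q)=7-6q$. Then
$$S_0=\tfrac1{12}\ln7,\qquad U(D;\mathcal K)=-\tfrac16\ln\mathbb E\,e^{-\frac32\operatorname{dist}(Z,\mathcal K)^2}.$$
For a half-line starting at zero the expectation is $3/4$. This gives $\alpha_*(0)\le\bar\alpha$.

For general $n$, we use a special case of the projection-volume identity of Klivans and Swartz [20]. Let $a_1,\dots,a_N$ be a basis of $\mathbb R^N$, and let $C_\zeta=\{z:\zeta_e\,a_e\cdot z\ge0\text{ for all }e\}$.

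For almost every $z$, each subset $I$ of the constraints is the active set of the projection of $z$ onto $C_\zeta$ for exactly one $\zeta$. Indeed, $I$ determines the projected point and the Lagrange multipliers. The former fixes the signs outside $I$, and the latter fix the signs inside $I$. The squared distance is the squared projection of $z$ onto the span of $(a_e)_{e\in I}$. Consequently
$$\mathbb E_\zeta\,\mathbb E\,e^{-\frac32\operatorname{dist}(Z,C_\zeta)^2}=2^{-N}\sum_I2^{-|I|}=(3/4)^N .$$

Take for $a_e$ the rows of $\Sigma^{1/2}+\epsilon1_N$. Since $\bar\kappa>0$, each point of $\mathcal K_\zeta(\Sigma)$ lies in $C_\zeta$ for all small $\epsilon$. Fatou's lemma and Jensen's inequality give
$$\mathbb E_\zeta\,U(D;\mathcal K_\zeta(\Sigma))\ge\tfrac N6\ln\tfrac43\qquad\text{for every }\Sigma\ge0 .$$
Apply Proposition 8 to all $\Sigma\ge0$ with diagonal entries at most 2. This set contains every $\Sigma_\delta(W)$.

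*Proof of the lower bound.* We use a martingale control, as in algorithms for the negative perceptron [21]. Suppose that
$$X=b+\int_0^1(1+y_t)\,dB_t\ge0,$$
and put $\rho(t)=\mathbb Ey_t^2$. In (14) choose $v_t=b/\Lambda(0)+\int_0^ty_s\,dB_s/\Lambda(\sqrt s)$. Then $B_1+\int\gamma v\,dt+2D(1)v_1=X$, so the terminal cost is at most $D(1)v_1^2$. Itô's isometry gives

$$2U(D;0)\le\frac{b^2}{\Lambda(0)}+\int_0^1\frac{2q\,\rho(q^2)}{\Lambda(q)}\,dq\le\frac{b^2}{2\int D}+\int_0^1\frac{2q\,\rho(q^2)}{(1+q)D(q)}\,dq . \tag{17}$$

Let $g(q)=\rho(1)-2q\rho(q^2)/(1+q)$. Suppose that $g\ge0$ and

$$0\le b\le\sqrt2\int_0^1\sqrt{g}\,dq. \tag{18}$$

By the Cauchy–Schwarz inequality, the first term in (17) is then at most $\int g/D$. This gives $U\le\rho(1)S_0$ for every $D$, so that $\alpha_*(0)\ge1/\rho(1)$.

Choose $X=0.9\,(B_1+h)_+$ with $h=0.45$, for which $\Phi(h)=0.67364\ldots$ and $\Phi'(h)=0.36052\ldots$. Then $1+y_t=0.9\,\Phi((B_t+h)/\sqrt{1-t})$, and
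$$b=0.9\,(h\Phi(h)+\Phi'(h))<0.9\times0.664,\qquad\rho(1)=1-0.99\,\Phi(h)\in(0.333,\,0.3332).$$
Owen's formula for the bivariate Gaussian [22] gives
$$\frac{\rho(1)-\rho(t)}{0.81}=\frac1\pi\int_0^{\sqrt{(1-t)/(1+t)}}\frac{e^{-h^2(1+x^2)/2}}{1+x^2}\,dx\ \ge\ \Phi'(h)\sqrt{\frac{1-t}\pi}.$$
The inequality uses $e^{-h^2x^2/2}\ge(1+x^2)^{-1/2}$ on $[0,1]$, which holds because $h^2\le\ln2$.

With $u=\sqrt{(1-q)/(1+q)}$, we obtain
$$g/0.81\ge0.411\,u^2+0.406\,qu\ge0.4\,u(u+q).$$
Since $1\le u+q\le2$, we have $\sqrt{u+q}\ge0.6+0.4(u+q)$. The substitution $u=x^2$, $q=(1-x^4)/(1+x^4)$ and integration by parts give
$$\int_0^1 u^{1/2}dq=2J_+-1,\qquad\int_0^1 u^{3/2}dq=6J_--1,\qquad\int_0^1 qu^{1/2}dq=\tfrac34-\tfrac12J_+ ,$$
where
$$J_\pm=\frac{\pi\pm2\ln(1+\sqrt2)}{4\sqrt2},\qquad J_+=0.8669\ldots,\quad J_-=0.2437\ldots$$
Therefore $\int\sqrt{u(u+q)}\,dq\ge J_++2.4J_--0.7>0.75$. It follows that
$$\sqrt2\int\sqrt g\,dq>0.9\times\sqrt{0.8}\times0.75>0.9\times0.670>b .$$
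So (18) holds, and $\alpha_*(0)\ge1/\rho(1)>3$. ∎

### The replica-symmetric capacity is too large at every margin.

**Theorem 3.** For every $\bar\kappa\ge0$,
$$\alpha_G(\bar\kappa)<\Big(\frac1{\sqrt3}+\frac{\bar\kappa}{\sqrt2}\Big)^{-2}\le\alpha_*(\bar\kappa)<2\alpha_G(\bar\kappa).$$
In particular, $\alpha_*/\alpha_G\to2$ as $\bar\kappa\to\infty$.

*Proof.* Take $D(q)=1+y(1-q)$ and $X=(\bar\kappa-Z)_+^2$. As $y\downarrow0$,
$$\frac{S_0}U=\frac{\frac12\ln(1+y)}{-\ln\mathbb Ee^{-yX/4}}=2\alpha_G\Big[1-\frac y2\Big(1-\frac{\operatorname{Var}X}{4\,\mathbb EX}\Big)+O(y^2)\Big].$$
The Gaussian Poincaré inequality gives $\operatorname{Var}X\le4\,\mathbb EX$. It is strict because $X$ is not affine in $Z$. This proves the last inequality.

The middle inequality follows from (15) and Theorem 2.

For the first, note that $1/\alpha_G$ has second derivative $2\Phi(\bar\kappa)\ge1$. Hence $1/\alpha_G\ge\frac12+\sqrt{2/\pi}\,\bar\kappa+\frac12\bar\kappa^2$, which suffices for $\bar\kappa\le2$. For $\bar\kappa\ge2$, the bound $1/\alpha_G\ge\bar\kappa^2$ suffices. The limit follows from $\alpha_G\sim\bar\kappa^{-2}$. ∎

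### The advantage over the classical perceptron survives.

At vanishing margin, Theorems 1(a) and 2 place the capacity between $6m/(n-1)$ and $6.77m/(n-1)$ patterns, whereas (3) gives $8m/(n-1)$. These bounds need no restriction on the weights. The covariance perceptron thus stores more than the classical $2m$ patterns precisely when $n\le4$. At $n=5$, where (3) predicts a tie, it stores fewer.

The information capacity of [6] counts $m(m-1)/2+N$ bits per covariance pattern for $f=1$, and $m+n$ bits per classical pattern. For fixed $n$, in the settings where Theorem 1 is sharp,
$$\frac{\mathcal I^{\rm cov}}{\mathcal I^{\rm class}}\sim\frac{\alpha_*(\bar\kappa)}{\alpha_G(\bar\kappa)}\,\frac{m-1}{n-1}.$$
The prefactor replaces the value 2 given in [6]. It lies between 1.5 and 1.7 at vanishing margin.

## 5. Discussion

We have identified the capacity of the covariance perceptron with a scalar variational problem, whose replica-symmetric restriction is the formula of [6]. That restriction is never optimal, so replica symmetry is broken at capacity for every margin. This settles the question raised by the simulations in [6]. In the large-$m$ limit, solutions exist at three labels per synapse, but no solver can exceed 3.383.

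The factor $1/(n-1)$ has a simple meaning. Although the readouts share their patterns and their weight vectors, the number of labels stored per synapse is the same for all $n$.

Several points remain open.

- For $n\ge3$, the exact upper threshold is proved only for distributed weights, an assumption implicit in the cumulant expansion of [6]. For weights concentrated on a few inputs we have only the bound of Theorem 2.
- For fixed $c$ and positive margin, we have not excluded a gain from non-orthogonal rows. Theorem 1(c) limits that gain for $n=2$.
- We have bounded $\alpha_*(0)$ but not evaluated it.
- The proof provides no efficient learning rule, and it does not cover $n$ growing with $m$.

## 6. Appendix

### 6.1 Sparse and Gaussian patterns

Standard net arguments for bounded independent entries [23, Chapter 4] show that, with high probability, for all $\lambda\in\mathbb R^p$,

$$\Big\|\sum_r\lambda_r\bar\chi^r\Big\|\le C\sqrt m\,|\lambda|,\qquad\Big\|\sum_r\lambda_r\bar\chi^r\Big\|_F^2\ge\tfrac12m^2|\lambda|^2. \tag{19}$$

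The best constant in the first bound also has bounded expectation, and the same is true for GOE matrices. The first bound makes $W\mapsto(W\bar\chi^rW^{\mathsf T})_{r\le p}$ Lipschitz on bounded sets, with constant $C\sqrt m$ in Euclidean norms.

Fix a smooth convex loss $\ell$ that vanishes on $(-\infty,0]$, is positive elsewhere, and has three bounded derivatives.

The next lemma is a Lindeberg-type comparison in the manner of [24].

**Lemma 9.** Let the reference measure be supported on matrices $W$ of bounded norm whose columns outside a set $T$ have norm at most $\delta\le1$. Let the energy of pattern $r$ be a function of its labels and of $W\bar\chi^rW^{\mathsf T}$ with three bounded derivatives. Replacing the entries of the $\bar\chi^r$ outside $T\times T$ by those of independent GOE matrices changes $\mathbb E\ln\mathcal Z$ by at most $C\delta m$. The constant does not depend on $T$, $\delta$ or the reference measure.

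*Proof.* Interpolate these entries by $\sqrt t\,\bar\chi+\sqrt{1-t}\,G$. Let $\omega_k$ be the norm of column $k$ of $W$. The $j$-th derivative of $\ln\mathcal Z$ in entry $(k,l)$ is bounded by $C\langle\omega_k^j\omega_l^j\rangle$ for $j\le3$. A bounded change of one entry changes such averages by a bounded factor.

Off the diagonal the first two moments match. Approximate integration by parts therefore bounds the contribution of one entry to the $t$-derivative by $C\,\mathbb E\langle\omega_k^3\omega_l^3\rangle$. A diagonal entry contributes at most $C\,\mathbb E\langle\omega_k^4\rangle$. Since $\sum_k\omega_k^2$ is bounded, these terms sum to $O(\delta)$ per pattern. ∎

### 6.2 Absence of solutions: proof of Proposition 8

Put $b_e=\Gamma_e/\sigma$. The constraints read $\zeta^r_e\,(b_e+(W\bar\chi^rW^{\mathsf T})_e)>\bar\kappa$. With high probability each readout has at least $p/3$ labels of either sign. For a solution, at least $p/3$ of the numbers $(W\bar\chi^rW^{\mathsf T})_e$ then have modulus at least $|b_e|$. By (19) their squares sum to $O(m)$, so $|b_e|\le C$. This is the last assertion.

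*Choice of temperature.* Let $q^\beta$ be the step path whose distribution function equals $\gamma/\beta$ below $1-D(1)/\beta$, and 1 above. Then $S(q^\beta)/\beta\to S_0(D)$ as $\beta\to\infty$. For $\Sigma\in\mathcal C$ and $K>0$, set
$$\Theta(\zeta,z)=-K\sum_e\ell\big(\bar\kappa-\zeta_e(\Sigma^{1/2}z)_e\big).$$
Let $V_\beta(\Sigma)$ be the value of $\beta\Theta$ at $q^\beta$, for the kernel $q^21_N$.

By Laplace's method in the last step of (7), $V_\beta/\beta$ converges to the label average of the recursion in (5) with terminal function
$$\sup_{z'}\big[\Theta(\zeta,z')-|z-z'|^2/4D(1)\big].$$
As $K\to\infty$, this function decreases to $-\operatorname{dist}(z,\mathcal K_\zeta(\Sigma))^2/4D(1)$. By (16) and monotone convergence, we can fix $K$ so that $nS(q^\beta)+aV_\beta(\Sigma)$ tends to $-\infty$ linearly in $\beta$.

Let $C_K$ bound the constants below that depend on $K$ but not on $\beta$ or $\delta$. Fix $\beta\ge3$ with

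$$nS(q^\beta)+aV_\beta(\Sigma)+2C_K\ln\beta<-1. \tag{20}$$

This inequality persists in a neighbourhood of $\Sigma$. By compactness of $\mathcal C$, it suffices to exclude solutions with $\Sigma_\delta(W)$ in one such neighbourhood.

*Discretization.* Write the columns of $W$ outside $T$ as $AO$, where $A=(\Gamma-\Gamma_T)^{1/2}$ and $O$ is a frame in dimension $m-|T|$. Since $|T|\le n/\delta^2$, the data $(T,W_T,A,b)$ fall into polynomially many cells of diameter $1/m$.

Fix a representative of one cell. Let $\mathcal N$ be a maximal $1/\beta$-separated set among the frames for which all columns of $AO$ have norm at most $2\delta$. With $W=(W_T,AO)$, define
$$\mathcal Z_{\mathcal N}=\sum_{O\in\mathcal N}\exp\Big[-\beta K\sum_{r,e}\ell\big(\bar\kappa-\zeta_e^r(b_e+(W\bar\chi^rW^{\mathsf T})_e)\big)\Big].$$
By (19), the total loss is $Cm$-Lipschitz in $W$. A solution in this cell therefore implies $\ln\mathcal Z_{\mathcal N}\ge-C_Km$.

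*Gaussian comparison.* By Lemma 9 we may make the entries outside $T\times T$ Gaussian, at a cost $C_{K,\beta}\,\delta m$. The balls of radius $1/2\beta$ around the points of $\mathcal N$ are disjoint, and each has measure at least $(C\beta)^{-nm}$. So we may next replace the sum by the integral over all frames, at an expected cost $C_Km\ln\beta$.

The resulting model is covered by Proposition 4. Its variable $\omega$ consists of the labels and the block $\bar\chi_{TT}$, and its kernel is $\Sigma_Q(\Gamma_T+ARA)-\Sigma_Q(\Gamma_T)$. The convergence is uniform over the cells, because the free energies are equicontinuous in the data.

At $R=q1_n$ the kernel equals $q\Sigma'+q^2\Sigma''$, where $\Sigma',\Sigma''\ge0$ and $\Sigma'+\Sigma''=\Sigma_\delta(W)$. By Lemma 1(i), replacing it by $q^2\Sigma_\delta(W)$ can only raise the value.

The vector $b$ and the block $\bar\chi_{TT}$ enter through a shift $y\in\mathbb R^N$ of the field, independent of $\zeta$. For fixed $\zeta$, the value $v_\zeta(y)$ is concave in $y$, since (4) preserves concavity by Prékopa's theorem [25]. Also $v_{-\zeta}(y)=v_\zeta(-y)$. Thus $\mathbb E_\zeta v_\zeta(y)\le\mathbb E_\zeta v_\zeta(0)$, and the shift can be dropped.

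Using the trial path $q^\beta1_n$ and (20), we obtain
$$\frac1m\mathbb E\ln\mathcal Z_{\mathcal N}\le-C_K-1+C_{K,\beta}\,\delta+o(1).$$
Choose $\delta$ small. Burkholder's inequality, applied pattern by pattern, bounds the $l$-th central moment of $\ln\mathcal Z_{\mathcal N}$ by $C_lm^{l/2}$ for every $l$. A union bound over the cells completes the proof. ∎

### 6.3 Exact solutions: proof of Proposition 7

By (15), choose $\eta>0$ with $\alpha<\alpha_*(\kappa')$, where $\kappa'=\bar\kappa+2\eta$. Put
$$\mathcal E_r(O)=\sum_e\ell\big(\kappa'-\zeta_e^r(O\bar\chi^rO^{\mathsf T})_e\big).$$

*Volume of approximate solutions.* For GOE patterns, Propositions 4 and 5 and Lemma 6 show that the energy $-\beta\sum\mathcal E_r$ has limiting free energy at least $-K_0$. The constant $K_0$ does not depend on $\beta$.

The frames whose columns all have norm at most $m^{-1/4}$ have $\mu_m$-measure tending to one. By rotation invariance, their expected Gibbs measure also tends to one. We restrict the integral to these frames. Lemma 9 and concentration then give, for the sparse patterns and with high probability,

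$$\mathcal Z\ge e^{-(K_0+1)m}. \tag{21}$$

*Regular frames.* Call a frame *regular* if the following holds. For every $j\le n$ and every array $(\lambda_{ri})_{r\le p,\,i<j}$ with $|\lambda|_2=1$ and $|\lambda|_1\le\tau\sqrt m$, the vector $\sum\lambda_{ri}\bar\chi^rw_i$ has distance at least $b\sqrt m$ from the span of $w_1,\dots,w_{j-1}$.

We claim that, on the event (19) and for suitable constants $b,\tau>0$, the irregular frames have measure at most $e^{-(K_0+2)m}$.

An irregular frame satisfies $|\mathcal TO|<b\sqrt m$ for a linear map
$$\mathcal TO=\sum_{i<j}\Big(\sum_r\lambda_{ri}\bar\chi^r-t_i1_m\Big)w_i,\qquad|t_i|\le C\sqrt m .$$
Each admissible $\lambda$ is within $b$ of a vector with at most $\tau^2m/b^2$ non-zero entries. For $\tau$ small in terms of $b$, the parameters $(j,\lambda,t/\sqrt m)$ therefore have a $3b$-net of size at most $e^m$. Passing to this net gives $|\mathcal TO|\le Cb\sqrt m$.

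By (19) and $\operatorname{tr}\bar\chi^r=0$, each $\mathcal T$ has operator norm at most $C\sqrt m$ and squared Frobenius norm at least $m^2/2$. Its rank is at most $m$. So at least $c_0m$ of its singular values exceed $\sqrt m/2$, for a constant $c_0>0$.

For a matrix $X$ of independent $N(0,1/m)$ entries, it follows that $\mathbb P(|\mathcal TX|\le Cb\sqrt m)\le(C'b)^{c_0m}$. The polar decomposition of $X$ transfers this bound to $\mu_m$, up to a factor 2 and a change of constants. Choosing first $b$ and then $\tau$ proves the claim.

*A regular approximate solution.* By (21), the irregular frames have Gibbs measure at most $e^{-m}$. So do the frames with $\sum\mathcal E_r>(K_0+2)m/\beta$.

Reweighting by $e^{-\beta\mathcal E_r}$ lowers the mean of $\mathcal E_r^4$. Thus $\mathbb E\langle\mathcal E_r^4\rangle\le C$, uniformly in $\beta$. For any $\epsilon>0$, with probability at least $1-\epsilon-o(1)$, there is then a regular frame with small columns and
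$$\sum_r\mathcal E_r\le(K_0+2)m/\beta,\qquad\sum_r\mathcal E_r^4\le Cm/\epsilon .$$

We have $\sum\mathcal E_r^2\le(\sum\mathcal E_r)^{2/3}(\sum\mathcal E_r^4)^{1/3}$. Also $x_+^2\le\epsilon'+C_{\epsilon'}\ell(x)^2$ for any $\epsilon'>0$. Given $\epsilon_1>0$, a large $\beta$ therefore makes the vector of violations of the margin $\kappa'$ have Euclidean norm at most $\epsilon_1\sqrt m$.

*Repair.* We correct the rows one at a time, starting with $w_1'=w_1$. Suppose that $w_1',\dots,w_{j-1}'$ are orthonormal and satisfy the constraints among themselves, and that $d=\sum_{i<j}|w_i'-w_i|$ is small.

Let $\Pi$ project onto their orthogonal complement. Let $\mathsf A$ have the rows $\zeta^r_{ij}(\bar\chi^rw_i')^{\mathsf T}$, for $r\le p$ and $i<j$. By (19), componentwise,
$$\mathsf A\Pi w_j\ge\kappa'-v,\qquad|v|_2\le(\epsilon_1+Cd)\sqrt m .$$
For a unit vector $\lambda\ge0$, this gives
$$\lambda\cdot(\bar\kappa+\eta-\mathsf A\Pi w_j)\le|v|_2-\eta|\lambda|_1 .$$

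If the right side is positive and $\epsilon_1,d$ are small, then $|\lambda|_1\le\tau\sqrt m$. Regularity then yields $|\Pi\mathsf A^{\mathsf T}\lambda|\ge(b-Cd)\sqrt m\ge b\sqrt m/2$. In either case the left side is at most $\varrho\,|\Pi\mathsf A^{\mathsf T}\lambda|$, with $\varrho=2(\epsilon_1+Cd)/b$.

By the separating hyperplane theorem, there is a vector $\Delta$ in the range of $\Pi$ with
$$|\Delta|\le\varrho,\qquad\mathsf A(\Pi w_j+\Delta)\ge\bar\kappa+\eta .$$
Let $w_j'$ be the normalization of $\Pi w_j+\Delta$. Its margins are at least $(\bar\kappa+\eta)/(1+\varrho)>\bar\kappa$, and $|w_j'-w_j|\le2(d+\varrho)$.

After $n-1$ steps the total displacement is $O(\epsilon_1)$, which justifies the smallness assumptions. The resulting matrix has orthonormal rows and entries at most $m^{-1/4}+O(\epsilon_1)$. The identity part of the patterns does not contribute to its readouts, so it solves (1). Since $\epsilon$ was arbitrary, the proof is complete. ∎
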